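\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=32mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathcal R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\str}{\operatorname{str}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Act}{\operatorname{Act}}

\title[Classification of Cayley-tree POTP]
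{Cayley-tree pseudo-orbit tracing: arboreal subgroups and the general
classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
We determine when the pseudo-orbit tracing property (POTP) of an action of a
finitely generated group on a compact metrizable space survives the
restriction of the pseudo-orbit equations to a spanning tree of a Cayley
graph. This happens exactly when the group is virtually free, or the space is
zero-dimensional and the group acts cocompactly on a locally finite tree with
finitely generated vertex stabilizers that act equicontinuously on the space.
The spanning tree can then be found in every Cayley graph. We also give the
criterion for a prescribed tree, and we classify subshifts and coset full
shifts with no assumption on the period subgroup. This removes the
zero-dimensionality, commensuration and finite-intersection hypotheses from
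theorems of H.~Xu. Finally, Cayley-tree POTP is generic for Cantor actions
only when the group is virtually free, and the strong topological Rokhlin
property is a commensurability invariant of finitely generated groups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cayley-tree POTP and arboreal subgroups}

Pseudo-orbit tracing for actions of finitely generated groups was studied by
Osipov and Tikhomirov \cite{OT} and by Chung and Lee \cite{CL}. Recently Xu
\cite{Xu} introduced a stronger property, in which the approximate orbit
equations are assumed only on a spanning tree of a Cayley graph. The purpose
of this paper is to classify the actions that have it.

We keep the conventions of \cite{Xu}. Let $\Gamma$ be a finitely generated
group acting by homeomorphisms on a nonempty compact metric space $(X,d)$.
For a finite symmetric generating set $S$, the Cayley graph $C_S$ has edges
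$\{g,ag\}$ with $g\in\Gamma$ and $a\in S$. Given a connected spanning
subgraph $H\subseteq C_S$, an \emph{$(H,\delta)$-pseudo-orbit} is a family
$(x_g)_{g\in\Gamma}$ with
\[
 d(ax_g,x_{ag})<\delta\qquad(a\in S,\ \{g,ag\}\in E(H)).
\]
A point $z$ \emph{$\varepsilon$-traces} the family if
$d(gz,x_g)<\varepsilon$ for all $g$. The action has \emph{$H$-POTP} if to
each $\varepsilon>0$ there corresponds $\delta>0$ such that all
$(H,\delta)$-pseudo-orbits are $\varepsilon$-traced. The case $H=C_S$ is
\emph{ordinary POTP}, which does not depend on $S$
\cite[Proposition~1]{OT}. The action has \emph{Cayley-tree POTP} if it has
$T$-POTP for some $S$ and some spanning tree $T\subseteq C_S$. This implies
ordinary POTP.

Xu proved that the converse implication holds for all $\Gamma$-actions at
once if and only if $\Gamma$ is virtually free \cite[\S1.1]{Xu}. For other
groups, \cite{Xu} decides the question for two classes of coset full shifts,
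and gives a criterion for a given tree when $X$ is zero-dimensional. We know
of no other work on the property. The general answer involves the following
subgroups.

\begin{definition}
A subgroup $Q\leq\Gamma$ is \emph{arboreal} if it is finitely generated and
commensurable with a vertex stabilizer of a cocompact action of $\Gamma$ on a
locally finite tree.
\end{definition}

By Bass--Serre theory \cite{Serre}, a finitely generated $Q$ is arboreal
exactly when $\Gamma$ is the fundamental group of a finite graph of groups
whose vertex and edge groups are all commensurable with $Q$. Subgroups of
finite index are arboreal. A finite subgroup is arboreal if and only if
$\Gamma$ is virtually free \cite{KPS,Serre}. Other examples are
$\Z^{d-1}\leq\Z^d$, the fibre group of a mapping torus, and the base
$\Z$ of a Baumslag--Solitar group.

\begin{thma}\label{thm:A}
For an action of a finitely generated group $\Gamma$ on a nonempty compact
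metrizable space $X$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The action has Cayley-tree POTP.
\item For every finite symmetric generating set $S$, the action has $T$-POTP
for some spanning tree $T\subseteq C_S$.
\item The action has ordinary POTP, and either $\Gamma$ is virtually free, or
$X$ is zero-dimensional and some arboreal subgroup of $\Gamma$ acts
equicontinuously on $X$.
\end{enumerate}
\end{thma}

In particular, a single non-equicontinuous action with Cayley-tree POTP forces
$\Gamma$ to split, and a single action of positive dimension forces $\Gamma$
to be virtually free. Condition (ii) shows that the freedom to change the
generating set, which the constructions in \cite{Xu} use, is never needed.

\subsection{The criterion for a fixed tree}

For a spanning tree $T\subseteq C_S$, write $[u,v]_T$ for the $T$-geodesic
from $u$ to $v$. When $\{u,v\}$ is an edge of $C_S$, this is its
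\emph{replacement path}. Following \cite{Xu}, put
\[
 \str_S(T)=\sup_{a\in S,\,g\in\Gamma}d_T(g,ag),\qquad
 \R_S(T)=\{agv^{-1}:a\in S,\ g\in\Gamma,\ v\in[g,ag]_T\}.
\]
The stretch $\str_S(T)$ is finite exactly when $\R_S(T)$ is finite. Xu showed
that a zero-dimensional action has $T$-POTP if and only if it has ordinary
POTP and $\R_S(T)$ acts equicontinuously \cite[\S1.2]{Xu}. That statement is
false in positive dimension (Example~\ref{ex:torus}). The next theorem covers
every dimension. It also shows that the subset $\R_S(T)$ is always governed by
a subgroup. We write $Q\backslash E=\{Qg:g\in E\}$.

\begin{thma}\label{thm:B}
Let $T\subseteq C_S$ be a spanning tree. An action of $\Gamma$ on a nonempty
compact metrizable space $X$ has $T$-POTP if and only if it has ordinary POTP
and there is an arboreal subgroup $Q\leq\Gamma$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $Q$ acts equicontinuously on $X$;
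\item $|Q\backslash\R_S(T)|<\infty$;
\item $Q$ is finite or $X$ is zero-dimensional.
\end{enumerate}
Suppose that these conditions hold and that the action is not equicontinuous.
Then a subset $E\subseteq\Gamma$ acts equicontinuously if and only if
$|Q\backslash E|<\infty$. In particular, the action determines $Q$ up to
commensurability.
\end{thma}

Thus, in positive dimension, $T$-POTP is equivalent to ordinary POTP together
with $\str_S(T)<\infty$.

The central step is a rigidity statement that makes no reference to dimension
or to subgroups. Under $T$-POTP, the elements of $\Gamma$ that are uniformly
close to the identity map form an equicontinuous family
(Proposition~\ref{prop:local}). For virtually free groups it has a consequence
for ordinary POTP.

\begin{corollary}\label{cor:discrete}
Let a finitely generated virtually free group act on a compact metric space
with ordinary POTP. Either the action is equicontinuous, or for some $\eta>0$
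only finitely many group elements $g$ satisfy $\sup_x d(gx,x)<\eta$.
\end{corollary}

\subsection{Subshifts and coset full shifts}

Let $\A$ be a finite alphabet, and let $\Gamma$ act on $\A^\Gamma$ by
$(\sigma_gx)(h)=x(hg)$. The common left-period subgroup of a nonempty subshift
$X$ is
\[
 P_\ell(X)=\{p\in\Gamma:x(ph)=x(h)\text{ for all }x\in X,\ h\in\Gamma\}.
\]
We abbreviate subshift of finite type to SFT.

\begin{thma}\label{thm:C}
Let $X\subseteq\A^\Gamma$ be a nonempty subshift and let $P=P_\ell(X)$. The
following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X$ has Cayley-tree POTP.
\item $X$ is an SFT and $P$ contains an arboreal subgroup of $\Gamma$.
\item $X$ is an SFT and $P\cap c^{-1}Pc$ is arboreal for some $c\in\Gamma$.
\end{enumerate}
\end{thma}

The \emph{coset full shift} $\A^{P\backslash\Gamma}$ consists of the
configurations that are constant on each right coset $Pg$.

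\begin{corollary}\label{cor:coset}
Let $P$ be any subgroup of $\Gamma$ and let $|\A|\geq2$. Then
$\A^{P\backslash\Gamma}$ has Cayley-tree POTP if and only if $P$ is finitely
generated and $P\cap c^{-1}Pc$ is arboreal for some $c\in\Gamma$.
\end{corollary}

The two cases settled in \cite[\S1.3]{Xu} are the extremes of this statement.
If $P$ is commensurated, every $P\cap c^{-1}Pc$ has finite index in $P$, so
the condition says that $P$ is arboreal. If finitely many conjugates of $P$
have finite intersection, every commensurated subgroup of $\Gamma$ contained
in $P$ is finite, so the condition forces $\Gamma$ to be virtually free.

\subsection{Generic Cantor actions}

Let $\Act_\Gamma(\mathfrak C)$ be the Polish space of actions of $\Gamma$ on
the Cantor space. Cayley-tree POTP is comeager in this space when $\Gamma$ is
virtually free \cite[Corollary~1.4]{Xu}. Theorem~\ref{thm:A} yields the
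converse.

\begin{corollary}\label{cor:generic}
If the finitely generated group $\Gamma$ is not virtually free, the actions
with Cayley-tree POTP form a meager subset of $\Act_\Gamma(\mathfrak C)$.
\end{corollary}

A group has the \emph{strong topological Rokhlin property} (STRP) if
$\Act_\Gamma(\mathfrak C)$ contains a comeager conjugacy class. Doucha asked
whether STRP is a commensurability invariant \cite[Question~7.2]{Doucha}. Xu
proved that it passes from a finite-index subgroup to a finitely generated
overgroup \cite[Theorem~7.3]{Xu} and left the other direction open. We supply
that direction by a short argument, independent of the rest of the paper.

\begin{theorem}\label{thm:STRP}
If a finitely generated group has STRP, then so does each of its subgroups of
finite index. Hence STRP is a commensurability invariant of finitely generated
groups.
\end{theorem}

We do not decide which groups have STRP.

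\subsection*{Organization}
Section~\ref{sec:prelim} collects notation and the external results.
Section~\ref{sec:gluing} contains the dynamical arguments and
Section~\ref{sec:trees} the geometric ones. They are combined in
Section~\ref{sec:classification} to prove Theorems~\ref{thm:A}
and~\ref{thm:B} and Corollary~\ref{cor:discrete}. Section~\ref{sec:shifts}
treats subshifts, and Section~\ref{sec:generic} treats generic actions.

\section{Preliminaries}\label{sec:prelim}

The identity of $\Gamma$ is denoted by $e$. Right translations are
automorphisms of $C_S$. A subset of $\Gamma$ is called connected if it induces
a connected subgraph of $C_S$.

\subsection{Commensurated subgroups}

Call $E\subseteq\Gamma$ \emph{$Q$-bounded} if $|Q\backslash E|<\infty$, that
is, if $E\subseteq QF$ for a finite set $F$. This notion depends only on the
commensurability class of $Q$. For a subgroup $K$ and $c\in\Gamma$,
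\begin{equation}\label{eq:index}
 |Q\backslash cK|=[K:K\cap c^{-1}Qc].
\end{equation}
Hence $Q$ is \emph{commensurated}, meaning commensurable with all its
conjugates, if and only if $cQ$ is $Q$-bounded for every $c$. In that case the
$Q$-bounded sets are closed under products and inverses. In particular, each
of them lies in a set $FQ$ with $F$ finite.

Any two vertex stabilizers for an action on a connected locally finite graph
are commensurable, so arboreal subgroups are commensurated. The class of
arboreal subgroups is closed under conjugation and commensurability.

The following fact is standard.

\begin{lemma}\label{lem:fg}
A subgroup $Q\leq\Gamma$ is finitely generated if and only if there is a finite
set $F$ such that any two elements of $Q$ are joined by a path of $C_S$
contained in $FQ$.
\end{lemma}

\begin{proof}
If $Q$ is finitely generated, spell its generators and their inverses as words
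in $S$, and let $F$ consist of all terminal subwords. Conversely, we may assume
$e\in F$. Write the vertices of a path from $e$ to $q\in Q$ as $f_iq_i$, with
$f_i\in F$, $q_i\in Q$, and $f_i=e$ at both ends. Each $q_{i+1}q_i^{-1}$ lies
in the finite set $Q\cap F^{-1}SF$, which therefore generates $Q$.
\end{proof}

\subsection{Orbital graphs and quasi-trees}

The \emph{orbital graph} $\mathcal O_S(\Gamma,Q)$ has vertex set
$Q\backslash\Gamma$, and an edge from $Qg$ to $Qag$ for all $g\in\Gamma$ and
$a\in S$. The group $\Gamma$ acts on it by right multiplication. We need two
known results. The first is Manning's bottleneck criterion, in its form for
graphs.

\begin{theorem}[{\cite[Theorem~4.6]{Manning}}]\label{thm:Manning}
A connected graph is quasi-isometric to a tree if there is $\Delta$ such that
every geodesic between two vertices lies in the $\Delta$-neighbourhood of every
path between the same vertices.
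\end{theorem}

\begin{theorem}[Kr\"on--M\"oller]\label{thm:KM}
Let $Q\leq\Gamma$ be finitely generated and commensurated. If
$\mathcal O_S(\Gamma,Q)$ is quasi-isometric to a tree, then $Q$ is arboreal.
\end{theorem}

The theorem of \cite{KM}, restated in \cite[Theorem~4.18]{Moller}, says that a
compactly generated totally disconnected locally compact group whose rough
Cayley graph is quasi-isometric to a tree is the fundamental group of a finite
graph of compact open subgroups. One applies it to the closure of the image of
$\Gamma$ in $\operatorname{Sym}(Q\backslash\Gamma)$ and restricts the
Bass--Serre action to $\Gamma$. The form above is proved in
\cite[\S5.2]{Xu}.

\subsection{Equicontinuous subsets}

Fix an action on $(X,d)$. A subset $E\subseteq\Gamma$ is
\emph{equicontinuous} if the maps $x\mapsto gx$, $g\in E$, form an
equicontinuous family. Finite sets are equicontinuous, and equicontinuity
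passes to subsets, finite unions and products. For a general action it need not
pass to inverses. For $\eta>0$ put
\[
 U_\eta=\{g\in\Gamma:\sup\nolimits_{x\in X}d(gx,x)<\eta\}.
\]
Then $U_\eta^{-1}=U_\eta$, and $\sup_xd(gx,hx)<\eta$ exactly when
$g\in U_\eta h$. The Arzel\`a--Ascoli theorem therefore gives the following.

\begin{lemma}\label{lem:AA}
If $E$ is equicontinuous and $\eta>0$, then $E\subseteq U_\eta F$ for some
finite $F\subseteq\Gamma$.
\end{lemma}

We also use the metric $d_\Gamma(x,y)=\sup_{g\in\Gamma}d(gx,gy)$.

\begin{lemma}\label{lem:totally-bounded}
If $(X,d_\Gamma)$ is totally bounded, then $\Gamma$ is equicontinuous.
\end{lemma}

\begin{proof}
The metric $d_\Gamma$ dominates $d$ and is lower semicontinuous with respect to
$d$, so it is complete. If it is totally bounded, it is compact. The identity
map $(X,d_\Gamma)\to(X,d)$ then has a uniformly continuous inverse, which is
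the assertion.
\end{proof}

\subsection{Subshifts}

\begin{theorem}[{\cite[Theorem~3.2]{CL}}]\label{thm:CL}
A nonempty subshift over a finitely generated group has ordinary POTP if and
only if it is an SFT.
\end{theorem}

\begin{lemma}[{\cite[Proposition~4.5]{Xu}}]\label{lem:shift-equi}
Let $X$ be a nonempty subshift and $P=P_\ell(X)$. A set $E\subseteq\Gamma$ is
equicontinuous on $X$ if and only if $cE$ is $P$-bounded for every
$c\in\Gamma$.
\end{lemma}

Indeed, for fixed $c$ the functions $x\mapsto(\sigma_gx)(c)=x(cg)$, $g\in E$,
depend on one common finite window exactly when there are finitely many of
them. Two coordinates define the same function on $X$ exactly when they lie in
the same right $P$-coset.

\section{Gluing orbits along a tree edge}\label{sec:gluing}

In this section we fix an action on $(X,d)$ and a spanning tree
$T\subseteq C_S$, and we write $\R=\R_S(T)$. Deleting an edge $\{w,w'\}$ from
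$T$ leaves two components, whose vertex sets are the \emph{sides} of the edge.
The side containing $w'$ is denoted by $T(w,w')$.

\subsection{Replacement paths}

The two lemmas of this subsection are due to Xu
\cite[Corollary~3.6, Theorem~3.7 and \S4.4]{Xu}. We include the proofs, and we
state separately the gluing construction on which the second one rests.

\begin{lemma}\label{lem:sufficient}
Suppose that the action has ordinary POTP. If $\R$ is finite, or if $X$ is
zero-dimensional and $\R$ is equicontinuous, then the action has $T$-POTP.
\end{lemma}

\begin{proof}
Let $(x_h)$ be a $(T,\delta)$-pseudo-orbit. Let $g=v_0,\dots,v_n=q=ag$ be a
replacement path, with $v_i=b_iv_{i-1}$. Put $r_i=qv_i^{-1}\in\R$ and
$y_i=r_ix_{v_i}$. Then $y_0=ax_g$, $y_n=x_{ag}$, and
$y_{i-1}=r_i(b_ix_{v_{i-1}})$. In both cases $\R$ is equicontinuous, so the
distances $d(y_{i-1},y_i)$ tend to zero uniformly as $\delta\to0$. In the first
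case $n$ is bounded, and in the second we may take $d$ to be an ultrametric.
Either way, $d(ax_g,x_{ag})$ tends to zero uniformly, and ordinary POTP
applies.
\end{proof}

\begin{lemma}\label{lem:glue}
Suppose that the action has $T$-POTP.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For each $\varepsilon>0$ there is $\theta\in(0,\varepsilon)$ with the
following property. If $\{w,w'\}\in E(T)$ and $d(wx,wy)<\theta$, then some
$z\in X$ satisfies
\[
 d(gz,gy)<\varepsilon\quad(g\in T(w,w')),\qquad
 d(gz,gx)<\varepsilon\quad(g\notin T(w,w')).
\]
\item The set $\R$ is equicontinuous.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $x_g=gy$ on $T(w,w')$ and $x_g=gx$ elsewhere. If $w'=bw$, the only
nonzero errors on $T$ are $d(bwx,bwy)$ and $d(wx,wy)$. They are uniformly small
with $\theta$, because $S$ is finite. Take a tracing point.

(b) Let $r=qw^{-1}$, where $q=ag$ and $w\in[g,q]_T\setminus\{q\}$. Let $w'$ be
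the next vertex toward $q$. Given $p,p'$ with $d(p,p')<\theta$, apply (a) to
$x=w^{-1}p$ and $y=w^{-1}p'$. Then $d(gz,gx)<\varepsilon$ and
\[
 d(rp,rp')=d(qx,qy)\leq d(agx,agz)+\varepsilon .
\]
The right side tends to zero with $\varepsilon$, uniformly in $r$.
\end{proof}

\subsection{An edge with freedom on both sides}

Unless the action is equicontinuous, there is one tree edge such that some
orbit can be altered on the first side alone, and some orbit on the second side
alone.

\begin{proposition}\label{prop:two-sided}
Suppose that the action has $T$-POTP and is not equicontinuous. For every
sufficiently small $\varepsilon>0$ there is an edge of $T$, with sides $A_1$
and $A_2$, and for $i=1,2$ there are $x_i,z_i\in X$ and $g_i\in A_i$, such that
\begin{equation}\label{eq:two-sided}
 d(g_ix_i,g_iz_i)>3\varepsilon,\qquad
 d(gx_i,gz_i)<\varepsilon\quad(g\notin A_i).
\end{equation}
\end{proposition}

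\begin{proof}
By Lemma~\ref{lem:totally-bounded}, for every small $\varepsilon$ there is an
infinite set $Z\subseteq X$ whose points are at mutual $d_\Gamma$-distance
greater than $4\varepsilon$. Let $\theta$ be given by Lemma~\ref{lem:glue}(a).
Call an oriented edge $(w,w')$ of $T$ \emph{rigid} if, for all $x,y\in X$,
\[
 d(wx,wy)<\theta\quad\Longrightarrow\quad
 d(gx,gy)\leq4\varepsilon\quad\text{for all }g\in T(w,w').
\]

Assume that every edge has at least one rigid orientation. By compactness there
is $N$ such that any $N$ points of $X$ include two at distance less than
$\theta$. Choose $N$ points of $Z$. Then choose a finite subtree
$T_0\subseteq T$ which contains, for each pair $x\neq y$ of chosen points, a
vertex $g$ with $d(gx,gy)>4\varepsilon$. Give each edge of $T_0$ a rigid
orientation. A finite tree has more vertices than edges, so some vertex $w$ of
$T_0$ has no incoming edge. Two of the chosen points satisfy
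$d(wx,wy)<\theta$. Every other vertex of $T_0$ lies in $T(w,w')$ for a rigid
edge $(w,w')$. Hence $d(gx,gy)\leq4\varepsilon$ at all vertices of $T_0$, a
contradiction.

So there is an edge neither of whose orientations is rigid. For each
orientation $(w,w')$, choose $x,y$ and $g\in T(w,w')$ with $d(wx,wy)<\theta$
and $d(gx,gy)>4\varepsilon$. Lemma~\ref{lem:glue}(a) gives $z$ with
$d(gx,gz)>3\varepsilon$ and with $d(hx,hz)<\varepsilon$ for all
$h\notin T(w,w')$. The two orientations give \eqref{eq:two-sided} for $i=1$ and
$i=2$.
\end{proof}

\subsection{Elements close to the identity}

The next lemma is purely combinatorial. A translate of a fixed connected set
that meets both sides of a tree edge contains a Cayley edge whose replacement
path uses that tree edge.

\begin{lemma}\label{lem:crossing}
Let $A_1,A_2$ be the sides of an edge of $T$, and let $v$ be an endpoint of
this edge. Let $g_1,g_2\in\Gamma$, and let $\Phi$ be a finite connected set
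containing $e$, $g_1$ and $g_2$. If $g_1n\in A_1$ and $g_2n\in A_2$, then
$n\in\Phi^{-1}\R v$, and $n$ is joined to $v$ by a path contained in
$\R^{-1}\Phi n$.
\end{lemma}

\begin{proof}
The connected set $\Phi n$ meets both sides, so it contains an edge $\{g,q\}$
of $C_S$ with one endpoint in each. Then $v\in[g,q]_T$, so $q\in\R v$ and
$n\in\Phi^{-1}q\subseteq\Phi^{-1}\R v$. Go from $n$ to $q$ inside $\Phi n$, and
then follow $[q,v]_T$. Every vertex $t$ of the latter path has $qt^{-1}\in\R$,
so $t\in\R^{-1}\Phi n$. Since $e\in\R$, the whole path lies in
$\R^{-1}\Phi n$.
\end{proof}

\begin{proposition}\label{prop:local}
Suppose that the action has $T$-POTP and is not equicontinuous. There are
$\eta>0$, $v\in\Gamma$ and a finite set $\Phi\subseteq\Gamma$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $U_\eta\subseteq\Phi^{-1}\R v$, and in particular $U_\eta$ is
equicontinuous;
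\item each $n\in U_\eta$ is joined to $v$ by a path contained in
$\R^{-1}\Phi n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take the data of Proposition~\ref{prop:two-sided}. Choose $\eta$ so that
$d(x,y)<\eta$ implies $d(g_ix,g_iy)<\varepsilon$ for $i=1,2$. For $n\in U_\eta$
the triangle inequality gives
\[
 d(g_inx_i,g_inz_i)>d(g_ix_i,g_iz_i)-2\varepsilon>\varepsilon .
\]
By the second inequality of \eqref{eq:two-sided}, $g_in\in A_i$ for $i=1,2$.
Now apply Lemma~\ref{lem:crossing}. The set $\Phi^{-1}\R v$ is equicontinuous
by Lemma~\ref{lem:glue}(b).
\end{proof}

\begin{corollary}\label{cor:inverse}
If the action has $T$-POTP, then $\R^{-1}$ is equicontinuous.
\end{corollary}

\begin{proof}
This is clear if $\Gamma$ is equicontinuous. Otherwise take $\eta$ from
Proposition~\ref{prop:local}. By Lemmas~\ref{lem:glue}(b) and~\ref{lem:AA},
$\R\subseteq U_\eta F$ with $F$ finite. Hence $\R^{-1}\subseteq F^{-1}U_\eta$.
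\end{proof}

\subsection{Positive dimension}

Control of $\R^{-1}$ lets us accumulate errors along a long replacement path.
This adapts the classical proof that the identity map of a nondegenerate
continuum does not have POTP.

\begin{proposition}\label{prop:dimension}
If the action has $T$-POTP and $\str_S(T)=\infty$, then $X$ is
zero-dimensional.
\end{proposition}

\begin{proof}
Suppose not. Then some connected component of $X$ contains points $y,y'$ with
$d(y,y')=3c>0$. Choose $\varepsilon\in(0,c)$ so that $d(p,p')<\varepsilon$
implies $d(ap,ap')<c$ for all $a\in S$. Let $\delta$ correspond to
$\varepsilon$ in the definition of $T$-POTP. By Corollary~\ref{cor:inverse}
there is $\tau>0$ such that
\[
 d(p,p')<\tau\quad\Longrightarrow\quad d(r^{-1}p,r^{-1}p')<\delta
 \qquad(r\in\R).
\]
By connectedness there are points $y=y_0,\dots,y_k=y'$ with consecutive
distances less than $\tau$. Choose a replacement path
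$g=v_0,\dots,v_n=q=ag$ with $n\geq k$, and put $y_i=y'$ for $k<i\leq n$.

For $h\in\Gamma$, let $v_{i(h)}$ be the vertex of this path nearest to $h$ in
$T$, and define
\[
 x_h=hq^{-1}y_{i(h)}.
\]
Edges of $T$ outside the path carry no error. If $|i-j|=1$ and $v_j=bv_i$, then
with $r=qv_j^{-1}\in\R$ we have
\[
 d(bx_{v_i},x_{v_j})=d(r^{-1}y_i,r^{-1}y_j)<\delta .
\]
Hence some $z$ $\varepsilon$-traces $(x_h)$. Since $x_g=a^{-1}y$, tracing at
$g$ gives $d(qz,y)<c$. Since $x_q=y'$, tracing at $q$ gives $d(qz,y')<c$. This
contradicts $d(y,y')=3c$.
\end{proof}

\section{Spanning trees and arboreal subgroups}\label{sec:trees}

This section involves no dynamics. We show that a finitely generated
commensurated subgroup $Q$ is arboreal exactly when $\R_S(T)$ is $Q$-bounded
for some spanning tree $T$, and that $S$ may be prescribed.

\subsection{From a spanning tree to a splitting}

The following implication is contained in \cite[\S5.2]{Xu}, where it is proved
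with tree decompositions. We give a short proof by the bottleneck criterion.

\begin{proposition}\label{prop:to-splitting}
Let $Q\leq\Gamma$ be finitely generated and commensurated. If $\R_S(T)$ is
$Q$-bounded for some spanning tree $T\subseteq C_S$, then $Q$ is arboreal.
\end{proposition}

\begin{proof}
Let $Y=\mathcal O_S(\Gamma,Q)$. A path in $C_S$ projects to a walk in $Y$. If
$v$ lies on the replacement path of an edge with endpoint $q$, then
$d_Y(Qq,Qv)=d_Y(Qqv^{-1},Q)$, which is bounded by a constant $L$. By
Lemma~\ref{lem:fg} and right translation, there is $M_0$ such that any two
elements of one coset are joined by a path in $C_S$ whose projection stays
within $M_0$ of that coset. Put $M=M_0+L$.

Let $\beta$ be any path in $Y$ from $Qg$ to $Qh$. Lift each edge of $\beta$ to
an edge of $C_S$, and connect the lifts as just described. We obtain a walk
from $g$ to $h$ whose projection stays within $M_0$ of $\beta$. Substituting
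replacement paths for its edges gives a walk in $T$ from $g$ to $h$, and this
walk contains $[g,h]_T$. Thus the projection $\gamma$ of $[g,h]_T$ lies within
$M$ of $\beta$.

In particular, $\gamma$ lies within $M$ of any geodesic $\alpha$ from $Qg$ to
$Qh$. Assign to each vertex of $\gamma$ a nearest vertex of $\alpha$. The
assigned vertices run from one end of $\alpha$ to the other in steps of at most
$2M+1$. Hence $\alpha$ lies within $2M+1$ of $\gamma$, and therefore within
$3M+1$ of every path $\beta$ with the same endpoints.
Theorems~\ref{thm:Manning} and~\ref{thm:KM} finish the proof.
\end{proof}

\subsection{A spanning tree in every Cayley graph}

After enlarging $S$, the next proposition follows from
\cite[Theorem~4.7]{Antolin} and \cite[Lemma~5.2]{Xu}. To keep $S$ fixed we use
a variant of the layering partitions of \cite{BCD,CD}, with layers thick enough
for the parts to be connected.

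\begin{proposition}\label{prop:construction}
Let $Q\leq\Gamma$ be arboreal. For every finite symmetric generating set $S$
there is a spanning tree $T\subseteq C_S$ such that $\R_S(T)$ is $Q$-bounded.
\end{proposition}

\begin{proof}
We may assume that $Q$ is the stabilizer of a vertex $o$ of a locally finite
tree $\Lambda$ on which $\Gamma$ acts cocompactly. Root $\Lambda$ at $o$ and
put
\[
 \pi(g)=g^{-1}o,\qquad \rho(g,h)=d_\Lambda(\pi(g),\pi(h)),\qquad
 \hgt(g)=\rho(g,e).
\]
The pseudometric $\rho$ is right-invariant, and the fibres of $\pi$ are the
right $Q$-cosets. By local finiteness, sets of bounded height are $Q$-bounded.
It therefore suffices to find $T$ whose replacement paths have uniformly
bounded $\rho$-diameter.

Choose an integer $m\geq1$ such that the edges of $C_S$ have $\rho$-length at
most $m$ and every vertex of $\Lambda$ is within $m$ of $\pi(\Gamma)$. We use
two facts.
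\begin{enumerate}[label=\textup{(F\arabic*)}]
\item There is an integer $k\geq m$ such that, whenever $\rho(g,h)\leq4m$, some
path in $C_S$ from $g$ to $h$ stays within $\rho$-distance $k$ of $g$.
\item If $t\geq0$ is an integer and a connected subset of $\Gamma$ has all
heights at least $t+m$, then its image under $\pi$ consists of descendants of a
single vertex of depth $t$.
\end{enumerate}
For (F1), translate so that $g=e$. Then $h$ lies in one of finitely many cosets
$Qf$. Join $e$ to $f$ by a fixed path, and join $f$ to $h$ using
Lemma~\ref{lem:fg}. For (F2), two vertices of depth at least $t+m$ with
different ancestors at depth $t$ are more than $m$ apart.

Put $\ell=k+m$ and $D=4\ell$. For $n\geq1$, let $B_n$ be the component of
$\{g:\hgt(g)\leq nD\}$ containing $e$. Then
\begin{equation}\label{eq:sandwich}
 \{g:\hgt(g)\leq nD-\ell\}\subseteq B_n\subseteq\{g:\hgt(g)\leq nD\}.
\end{equation}
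To see the first inclusion, approximate each vertex of the geodesic
$[o,\pi(g)]$ within $m$ by a point of $\pi(\Gamma)$. This gives a sequence from
$e$ to $g$ with $\rho$-steps at most $2m+1\leq4m$ and heights at most
$\hgt(g)+m$. Joining consecutive terms by (F1) gives a path of height at most
$\hgt(g)+\ell$. By \eqref{eq:sandwich}, the sets $B_n$ increase to $\Gamma$,
and every neighbour of $B_n$ lies in $B_{n+1}$.

We partition $\Gamma$ as follows. The only part of level $0$ is $B_1$. The
parts of level $n\geq1$ are the sets $W=C\cap B_{n+1}$, where $C$ is a
component of $\Gamma\setminus B_n$.

\emph{Each part has $\rho$-diameter at most $3D$.} This is clear for $B_1$.
Heights in $C$ exceed $nD-\ell$, so by (F2) the set $\pi(C)$ descends from one
vertex of depth $nD-\ell-m\geq0$. Heights in $W$ are at most $(n+1)D$. Thus $W$
has diameter at most $2(D+\ell+m)\leq3D$.

\emph{Each part is connected.} The set $B_1$ is connected by definition. For
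$W=C\cap B_{n+1}$, let $\partial C$ be the set of vertices of $C$ adjacent to
$B_n$. It is a nonempty subset of $W$, with heights at most $nD+m$. Any vertex
of $W$ is joined to $e$ inside $B_{n+1}$. Stopping just before the first visit
to $B_n$ joins it to $\partial C$ inside $W$.

It remains to join two vertices of $\partial C$ inside $W$. Take a path between
them in $C$, and put $t=nD+2\ell$. Consider a maximal subpath on which the
height exceeds $t$. The vertices $g$ and $h$ just before and just after it have
heights in $(t-m,t]$. By (F2), $\pi(g)$ and $\pi(h)$ have a common ancestor of
depth $t-2m$, so $\rho(g,h)\leq4m$. Replace this excursion by a path from (F1),
whose heights lie in $(nD+\ell,\,nD+3\ell]$. After all excursions are replaced,
the walk still avoids $B_n$, so it lies in $C$. Its heights are at most
$nD+3\ell=(n+1)D-\ell$, so it lies in $B_{n+1}$ by \eqref{eq:sandwich}.

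\emph{The adjacency graph of the parts is a tree.} Distinct parts of the same
level are not adjacent, and the levels of adjacent parts differ by one. A part
$C\cap B_{n+1}$ is adjacent to a part of level $n-1$, because
$\partial C\neq\emptyset$. That part is unique. It is $B_1$ when $n=1$, and
otherwise it is $C'\cap B_n$, where $C'$ is the component of
$\Gamma\setminus B_{n-1}$ containing $C$.

Choose a spanning tree in each part, and add one edge of $C_S$ for each pair of
adjacent parts. The result is a spanning tree $T$ of $C_S$. Each replacement
path lies in one part or in two adjacent parts, so its $\rho$-diameter is at
most $6D+m$.
\end{proof}

\section{The classification}\label{sec:classification}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Write $\R=\R_S(T)$. Suppose that the action has ordinary POTP and that $Q$
satisfies (a)--(c). By (a) and (b), $\R$ is equicontinuous. By (b) and (c),
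$\R$ is finite or $X$ is zero-dimensional. Lemma~\ref{lem:sufficient} gives
$T$-POTP.

Conversely, suppose that the action has $T$-POTP, and hence ordinary POTP. If
$\R$ is finite, take $Q=\{e\}$, which is arboreal by
Proposition~\ref{prop:to-splitting}. If $\R$ is infinite, then $X$ is
zero-dimensional by Proposition~\ref{prop:dimension}. If in addition the action
is equicontinuous, take $Q=\Gamma$.

In the remaining case, let $\eta$, $v$ and $\Phi$ be as in
Proposition~\ref{prop:local}. Choose a finite clopen partition of $X$ into at
least two nonempty sets of diameter less than $\eta$. Let $Q$ be the subgroup
of elements that preserve each set of the partition, and let $\lambda>0$ be the
least distance between two different sets. Then
\[
 U_\lambda\subseteq Q\subseteq U_\eta .
\]
The second inclusion shows that $Q$ is equicontinuous. The first inclusion and
Lemma~\ref{lem:AA} show that every equicontinuous set is $Q$-bounded. This
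applies to $\R$, by Lemma~\ref{lem:glue}(b). It also applies to every set $cQ$,
so $Q$ is commensurated.

It follows that $\R^{-1}\Phi Q$ is $Q$-bounded, and hence lies in $FQ$ for some
finite $F$. By Proposition~\ref{prop:local}(b), every element of $Q$ is joined
to $v$ by a path in $FQ$. Thus $Q$ is finitely generated by Lemma~\ref{lem:fg},
and arboreal by Proposition~\ref{prop:to-splitting}. Conditions (a)--(c) hold.

For the last assertion, let $Q$ be any arboreal subgroup satisfying (a)--(c),
and assume that the action has ordinary POTP and is not equicontinuous. By (a),
$Q$-bounded sets are equicontinuous. Conversely, by Lemma~\ref{lem:AA} and
Proposition~\ref{prop:local}(a), an equicontinuous set lies in
$\Phi^{-1}\R vF$ for some finite $F$. This set is $Q$-bounded, by (b) and
because $Q$ is commensurated. If $Q'$ is a second such subgroup, then $Q'$ is
$Q$-bounded and $Q$ is $Q'$-bounded. They are commensurable by
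\eqref{eq:index}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Clearly (ii) implies (i). If (i) holds, Theorem~\ref{thm:B} gives ordinary POTP
and an equicontinuous arboreal subgroup $Q$. Either $X$ is zero-dimensional, or
$Q$ is finite and $\Gamma$ is virtually free. This is (iii).

Assume (iii). Take $Q=\{e\}$ if $\Gamma$ is virtually free, and otherwise take
the given arboreal subgroup. For any $S$,
Proposition~\ref{prop:construction} provides $T\subseteq C_S$ with $\R_S(T)$
$Q$-bounded. The action has $T$-POTP by Theorem~\ref{thm:B}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:discrete}]
Proposition~\ref{prop:construction}, with $Q=\{e\}$, gives a tree $T$ with
$\R_S(T)$ finite. The action has $T$-POTP by Lemma~\ref{lem:sufficient}. If it
is not equicontinuous, then some $U_\eta$ is finite by
Proposition~\ref{prop:local}(a).
\end{proof}

\begin{example}[Equicontinuity of $\R_S(T)$ is not enough]\label{ex:torus}
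Let $f$ be a hyperbolic automorphism of the two-torus, and let $(m,n)\in\Z^2$
act as $f^m$. This action has ordinary POTP (compare \cite{PT}). Indeed, each
row of a fine pseudo-orbit is traced by an $f$-orbit, and expansivity forces
the tracing points of consecutive rows to coincide. In the standard Cayley
graph, let $T$ consist of all vertical edges and the edges of the horizontal
axis. Then $\R_S(T)\subseteq\{-1,0,1\}\times\Z$ acts through three maps, so it
is equicontinuous. Nevertheless, by Theorem~\ref{thm:A}, the action does not
have $T$-POTP for this or any other spanning tree.
\end{example}

\begin{example}[Groups with property FA]
Let $\Gamma$ be infinite and have Serre's property FA, for instance
$\Gamma=\mathrm{SL}_3(\Z)$. All its arboreal subgroups have finite index. So an
action with Cayley-tree POTP is equicontinuous and zero-dimensional.
Conversely, an equicontinuous zero-dimensional action preserves a compatible
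ultrametric, and then each $(T,\delta)$-pseudo-orbit is $\delta$-traced by
$x_e$.
\end{example}

\section{Subshifts and period subgroups}\label{sec:shifts}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Clearly (iii) implies (ii). Assume (ii), and let $Q\leq P$ be arboreal. Since
$Q$ is commensurated, each $cQ$ is $Q$-bounded and therefore $P$-bounded. By
Lemma~\ref{lem:shift-equi}, $Q$ is equicontinuous. Theorems~\ref{thm:CL}
and~\ref{thm:A} give (i).

Now suppose that $X$ has $T$-POTP. It is an SFT by Theorem~\ref{thm:CL}. If the
action is equicontinuous, then $P$ has finite index by
Lemma~\ref{lem:shift-equi}, and we take $c=e$. Otherwise let $Q$ be given by
Theorem~\ref{thm:B}. Apply Proposition~\ref{prop:two-sided} with $\varepsilon$
so small that $d(x,y)<\varepsilon$ implies $x(e)=y(e)$.

For $i=1,2$, the configurations $x_i$ and $z_i$ are distinct and agree at every
coordinate outside $A_i$. They differ at some coordinate $h_i$, and hence at
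every coordinate in $Ph_i$. Thus $Ph_i\subseteq A_i$. Put
\[
 N=h_1^{-1}Ph_1\cap h_2^{-1}Ph_2 .
\]
Then $h_iN\subseteq A_i$ for $i=1,2$. By Lemma~\ref{lem:crossing},
$N\subseteq\Phi^{-1}\R_S(T)v$ for some finite $\Phi$ and some $v$. So $N$ is
$Q$-bounded, and $[N:N\cap Q]<\infty$. On the other hand, $Q$ is
equicontinuous, so $h_1Q$ and $h_2Q$ are $P$-bounded by
Lemma~\ref{lem:shift-equi}. By \eqref{eq:index}, $[Q:Q\cap N]<\infty$. Hence
$N$ is arboreal, and so is $h_1Nh_1^{-1}=P\cap c^{-1}Pc$, where
$c=h_2h_1^{-1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:coset}]
The period subgroup of $\A^{P\backslash\Gamma}$ is $P$, and this subshift is an
SFT exactly when $P$ is finitely generated
\cite[proof of Corollary~4.7]{Xu}. Apply Theorem~\ref{thm:C}.
\end{proof}

\begin{example}
Let $\Gamma=F(a,b)\times\Z$ and $P=\langle a\rangle\times\Z$. The subgroup $P$
is not commensurated, and the intersection of all its conjugates is infinite.
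So neither classification in \cite[\S1.3]{Xu} applies. The subgroup
$P\cap b^{-1}Pb=\{e\}\times\Z$ is a vertex stabilizer for the action on the
Cayley tree of $F(a,b)$. Hence $\A^{P\backslash\Gamma}$ has Cayley-tree POTP.
\end{example}

\section{Generic actions and finite-index subgroups}\label{sec:generic}

\subsection{Generic Cayley-tree POTP}

A basic neighbourhood of $\alpha\in\Act_\Gamma(\mathfrak C)$ consists of the
actions $\beta$ with $\beta(f)V=\alpha(f)V$ for finitely many given elements
$f$ and clopen sets $V$. The density argument in the next lemma is the usual
passage to a product action; compare \cite[Proposition~1.2]{Hochman}.

\begin{lemma}\label{lem:nowhere-dense}
Let $K\leq\Gamma$ be infinite and finitely generated. The actions for which $K$
is equicontinuous form a nowhere dense subset of $\Act_\Gamma(\mathfrak C)$.
\end{lemma}

\begin{proof}
Let $B\ni e$ be a finite symmetric generating set of $K$. Say that an action is
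\emph{compressible} if the space has a clopen partition $(V_b)_{b\in B}$, with
empty parts allowed, such that the sets $bV_b$ are pairwise disjoint and do not
cover the space. This is an open condition on $\Act_\Gamma(\mathfrak C)$.

If $K$ is equicontinuous, each clopen set has a finite $K$-orbit, by
Lemma~\ref{lem:AA}. The sets $V_b$ then lie in a finite $K$-invariant Boolean
algebra, and $bV_b$ contains as many atoms as $V_b$. So if the sets $bV_b$ are
disjoint, they cover the space. Hence $K$ is not equicontinuous for any
compressible action.

It remains to show that compressible actions are dense. Choose distinct
$k_0,k_1,\ldots\in K$ with $k_{i+1}k_i^{-1}\in B$. Define $\xi\in B^\Gamma$ by
$\xi(k_i)=k_{i+1}k_i^{-1}$, and by $\xi(g)=e$ at all other $g$. The map
$g\mapsto\xi(g)g$ is injective and omits $k_0$. Let $Z$ be the orbit closure of
$\xi$, and put $V_b=\{z\in Z:z(e)=b\}$. We have $\sigma_g\xi\in\sigma_bV_b$
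exactly when $\xi(b^{-1}g)=b$. So the clopen sets $\sigma_bV_b$ are pairwise
disjoint and omit $\sigma_{k_0}\xi$. Thus $Z$ is compressible, and so is its
product with any Cantor action $\alpha$.

Given a finite clopen partition of $\mathfrak C$, choose a homeomorphism
$\mathfrak C\times Z\to\mathfrak C$ carrying $V\times Z$ onto $V$ for each part
$V$, and transport the product action to $\mathfrak C$. If the partition is
fine enough, the resulting compressible action lies in a prescribed
neighbourhood of $\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
Since $\Gamma$ is not virtually free, all its arboreal subgroups are infinite.
They are finitely generated, so there are only countably many of them. By
Theorem~\ref{thm:A}, each action with Cayley-tree POTP makes one of them
equicontinuous. Apply Lemma~\ref{lem:nowhere-dense}.
\end{proof}

\subsection{Descent of STRP}

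Let $\mathcal S_G(\A)$ be the space of nonempty subshifts of $\A^G$ with the
Vietoris topology. A basic neighbourhood of a subshift consists of the
subshifts having the same patterns on a given finite set. A subshift $X$ is
\emph{projectively isolated} if there are a finite alphabet $\B$, a nonempty
open set $\mathcal U\subseteq\mathcal S_G(\B)$ and a continuous equivariant map
$\phi\colon\B^G\to\A^G$ such that $\phi(Z)=X$ for all $Z\in\mathcal U$.

\begin{theorem}[{\cite[Theorem~3.1]{Doucha}}]\label{thm:Doucha}
A countable group $G$ has STRP if and only if the projectively isolated
subshifts are dense in $\mathcal S_G(\A)$ for every finite alphabet $\A$ with
$|\A|\geq2$.
\end{theorem}

The device of labelling coordinates by cosets in the next proof is taken from
Xu's proof of the opposite direction \cite[\S7]{Xu}.

\begin{proof}[Proof of Theorem~\ref{thm:STRP}]
Let $\Gamma$ have STRP and let $H\leq\Gamma$ have finite index. Put
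$I=\Gamma/H$, with base point $o=H$. Choose $t_i\in\Gamma$ with $t_io=i$ and
$t_o=e$. Define $\omega_i\in I^\Gamma$ by $\omega_i(g)=gi$, so that
$\sigma_g\omega_i=\omega_{gi}$. If $W$ is a nonempty closed $H$-invariant
subset of a full $\Gamma$-shift, then
\[
 W^*=\bigcup_{i\in I}\sigma_{t_i}W
\]
is a $\Gamma$-subshift. The map $W\mapsto W^*$ is Vietoris continuous.

Fix $X\in\mathcal S_H(\A)$ and a finite set $F\subseteq H$. Put
\[
 W_0=\{(x,\omega_o):x\in\A^\Gamma,\ x|_H\in X\}\subseteq(\A\times I)^\Gamma .
\]
By Theorem~\ref{thm:Doucha} there is a projectively isolated $\Gamma$-subshift
$Y$ with the same patterns as $W_0^*$ on $F\cup S\cup\{e\}$. Each
$(x,\omega)\in Y$ satisfies $\omega(ag)=a\omega(g)$ for $a\in S$ and
$g\in\Gamma$, so $\omega=\omega_{\omega(e)}$. Let $Y_o$ be the set of points of
$Y$ with $\omega(e)=o$. It is nonempty, closed and $H$-invariant, and $Y$ is
the disjoint union of the sets $\sigma_{t_i}Y_o$. Comparing the patterns that
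carry the label $o$ at $e$, we see that the $H$-subshift
\[
 X'=\{x|_H:(x,\omega_o)\in Y_o\}
\]
has the same $F$-patterns as $X$. We claim that $X'$ is projectively isolated.

Let $\B$, $\mathcal U$ and $\phi$ witness the projective isolation of $Y$. Let
$V\subseteq\B^\Gamma$ be the clopen set of points $z$ for which $\phi(z)$ has
the label $o$ at $e$. The map $z\mapsto\bigl(h\mapsto(z(t_ih))_{i\in I}\bigr)$
identifies $\B^\Gamma$ with $(\B^I)^H$, homeomorphically and
$H$-equivariantly. Under this identification,
\[
 \mathcal W=\{W\in\mathcal S_H(\B^I):W\subseteq V,\ W^*\in\mathcal U\}
\]
is open. It is nonempty: for $Z\in\mathcal U$, the set
$Z\cap V=Z\cap\phi^{-1}(Y_o)$ is $H$-invariant, and $(Z\cap V)^*=Z$.

Let $W\in\mathcal W$. Then $\phi(W)\subseteq Y_o$ and
\[
 Y=\phi(W^*)=\bigcup_{i\in I}\sigma_{t_i}\phi(W).
\]
The sets $\sigma_{t_i}Y_o$ are pairwise disjoint, so $\phi(W)=Y_o$. Let
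$\chi(z)$ be the restriction to $H$ of the $\A$-component of $\phi(z)$. Then
$\chi\colon(\B^I)^H\to\A^H$ is continuous and $H$-equivariant, and
$\chi(W)=X'$ for every $W\in\mathcal W$. This proves the claim, and $H$ has
STRP by Theorem~\ref{thm:Doucha}.

Together with \cite[Theorem~7.3]{Xu}, this shows that a finitely generated
group and any of its finite-index subgroups either both have STRP or both fail
to have it.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Antolin}
Y.~Antol\'{\i}n, \emph{On Cayley graphs of virtually free groups},
Groups Complex. Cryptol. \textbf{3} (2011), 301--327.

\bibitem{BCD}
A.~Brandst\"adt, V.~Chepoi and F.~Dragan, \emph{Distance approximating trees
for chordal and dually chordal graphs}, J. Algorithms \textbf{30} (1999),
166--184.

\bibitem{CD}
V.~Chepoi and F.~Dragan, \emph{A note on distance approximating trees in
graphs}, European J. Combin. \textbf{21} (2000), 761--766.

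\bibitem{CL}
N.-P.~Chung and K.~Lee, \emph{Topological stability and pseudo-orbit tracing
property of group actions}, Proc. Amer. Math. Soc. \textbf{146} (2018),
1047--1057.

\bibitem{Doucha}
M.~Doucha, \emph{Strong topological Rokhlin property, shadowing, and symbolic
dynamics of countable groups}, arXiv:2211.08145.

\bibitem{Hochman}
M.~Hochman, \emph{Rohlin properties for $\Z^d$ actions on the Cantor set},
Trans. Amer. Math. Soc. \textbf{364} (2012), 1127--1143.

\bibitem{KPS}
A.~Karrass, A.~Pietrowski and D.~Solitar, \emph{Finite and infinite cyclic
extensions of free groups}, J. Austral. Math. Soc. \textbf{16} (1973),
458--466.

\bibitem{KM}
B.~Kr\"on and R.~G.~M\"oller, \emph{Analogues of Cayley graphs for topological
groups}, Math. Z. \textbf{258} (2008), 637--675.

\bibitem{Manning}
J.~F.~Manning, \emph{Geometry of pseudocharacters}, Geom. Topol. \textbf{9}
(2005), 1147--1185.

\bibitem{Moller}
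R.~G.~M\"oller, \emph{Graphs, permutations and topological groups},
arXiv:1008.3062.

\bibitem{OT}
A.~V.~Osipov and S.~B.~Tikhomirov, \emph{Shadowing for actions of some finitely
generated groups}, Dyn. Syst. \textbf{29} (2014), 337--351.

\bibitem{PT}
S.~Yu.~Pilyugin and S.~B.~Tikhomirov, \emph{Shadowing in actions of some
Abelian groups}, Fund. Math. \textbf{179} (2003), 83--96.

\bibitem{Serre}
J.-P.~Serre, \emph{Trees}, Springer, Berlin, 1980.

\bibitem{Xu}
H.~Xu, \emph{Cayley-tree pseudo-orbit tracing: period subgroups and relative
geometry}, arXiv preprint, August 2026.

\end{thebibliography}

\end{document}
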